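\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The Capacity Region of the Multi-Antenna Gaussian\\[2pt]
Cognitive Interference Channel with State Is Uncomputable}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Gaussian cognitive interference channel with state is studied for terminals with multiple antennas. The state is known noncausally only at the cognitive transmitter. It is shown that no algorithm approximates the capacity region to within any fixed number of bits. This already holds when one transmitter sends one common message to two receivers that have the same channel matrix and the same noise level, and differ only in their additive Gaussian interference. Thus the capacity of vector carbon copying onto dirty paper is uncomputable, and so is the capacity region of the two-receiver Gaussian vector broadcast channel with state. The proof develops inner and outer bounds for a class of nearly symmetric channels, in which the second-order term is an optimization over matrices of unbounded size. The outer bound holds for all codes and rests on a dimension-free inequality for two random vectors whose sum is Gaussian. The inner bound uses quantization and message-dependent rotations. The halting problem is then reduced to the matrix optimization through the theorem $\mathrm{MIP}^*=\mathrm{RE}$.
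\end{abstract}

\section{Introduction}

A transmitter that knows an additive Gaussian interference in advance can communicate as if the interference were absent. This is Costa's solution \cite{Costa} of the Gaussian Gel'fand--Pinsker problem \cite{GP}, and it remains true for vector channels \cite{Yu}. Dirty paper coding also achieves the capacity region of the Gaussian vector broadcast channel with private messages \cite{WSS}. With superposition coding, it achieves the two-receiver region with a common message as well \cite{GN}. These results suggest that two-receiver Gaussian channels with a known state should have a capacity region given by an optimization over covariance matrices.

The obstacle is a message that must be decoded by two receivers with different interference. Khisti, Erez, Lapidoth and Wornell \cite{KELW} introduced this problem as carbon copying onto dirty paper and derived upper and lower bounds. Further inner bounds were given by Piantanida and Shamai \cite{PS} and by Nair, El Gamal and Chia \cite{NEC}. Rini and Shamai \cite{RS} found the capacity of several scalar models to within a constant gap. Duan and Liang \cite{DL} studied a cognitive interference channel that contains the problem: two transmitters send a common message to two receivers, and the second transmitter, which knows the state, also sends a private message. For the scalar Gaussian channel, they found the capacity region when receiver 2 knows the state too. When it does not, they found parts of the boundary, and the whole region under additional conditions.

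In this paper, we show that for vector channels the remaining scenario has no computable solution. No algorithm approximates the common-message capacity to within any fixed constant (Theorem~\ref{th:main}). Consequently, every inner bound that can be evaluated is loose for some channel, and so is every enumerable family of outer bounds (Corollary~\ref{cor:bounds}).

The closest earlier result is that of Wydaeghe \cite{Wyd}, who proved that capacity is uncomputable for Gaussian relay networks with many relays and Gaussian interference channels with many users. That paper also reviews uncomputability results for discrete channels. As in \cite{Wyd}, we start from the theorem of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP} and represent measurements by subspaces of a block of channel uses. In \cite{Wyd}, each subspace has its own pair of senders, and each constraint has its own interfering link. Here there are only one transmitter, one message and two receivers, so a different mechanism and a different converse are needed. The same channel has an elementary capacity formula if either receiver is removed, or if the state is revealed to one of them.

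The mechanism is as follows. In the channels that we use, the transmitter splits a Gaussian state as $S=A+B$, and the receivers observe $A$ and $-B$. The sum of their information rates is a function of second moments minus $I(A;B|W_1)$. This mutual information essentially vanishes when $A$ and $B$ are the projections of $S$ onto orthogonal subspaces, and the subspaces can be chosen freely. We perturb the channel so that the power constraint rewards a small correlation between $A$ and $B$. The best reward is then a quadratic function of the projection, and this one function can encode an arbitrary nonlocal game. The main difficulty is the converse, since $A$ and $B$ may be high-dimensional codebooks that are far from Gaussian. Lemma~\ref{lem:key} shows that such codes gain nothing at second order.

Section~\ref{sec:model} describes the channel model, and Section~\ref{sec:main} states the main results. Section~\ref{sec:bounds} presents the inner and outer bounds. Section~\ref{sec:red} gives the reduction from the halting problem, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

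\section{Channel Model}\label{sec:model}

We consider the vector version of the Gaussian model of \cite{DL}. At time $i$, receivers 1 and 2 observe
\begin{equation}\label{eq:model}
\begin{aligned}
Y_i&=H_{11}X_{1i}+H_{12}X_{2i}+S_{1i}+N_{1i},\\
Z_i&=H_{21}X_{1i}+H_{22}X_{2i}+S_{2i}+N_{2i}.
\end{aligned}
\end{equation}
All signals are real vectors. The noises are independent standard Gaussian vectors. The state $(S_{1i},S_{2i})$ is a centered Gaussian vector, possibly with singular covariance. It is i.i.d.\ over time and independent of the noises.

\begin{definition}
A code of length $n$ has independent uniform messages $W_1$ and $W_2$ of rates $R_1$ and $R_2$. Encoder 1 maps $W_1$ to $X_1^n$. Encoder 2 maps $(W_1,W_2)$ and the whole state sequence to $X_2^n$. The inputs satisfy $\sum_i|X_{ki}|^2\le nP_k$. Receiver 1 estimates $W_1$, and receiver 2 estimates $(W_1,W_2)$. The capacity region is the closure of the set of rate pairs achievable with vanishing average error probability. The common-message capacity $C_0$ is the largest $R_1$ for which $(R_1,0)$ lies in this region.
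\end{definition}

\begin{definition}
The channel is a carbon-copy channel if $H_{11}=H_{21}=0$ and $H_{12}=H_{22}$. We then write $X=X_2$ and $P=P_2$. A channel is rational if its matrices, state covariance and powers are rational.
\end{definition}

Logarithms are natural. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_\op$ and $\|\cdot\|_F$ for the operator and Frobenius norms. A block of $n$ vectors in $\R^d$ is regarded either as a $d\times n$ array or as a vector in $\R^d\otimes\R^n$. For a $d\times d$ matrix $D$, we put $D_n=D\otimes I_n$. For a random $d\times n$ array $A$, the $d\times d$ matrix $K_A$ is the second-moment matrix of its columns, averaged over the $n$ columns.

\section{Main Results}\label{sec:main}

\begin{theorem}[Uncomputability]\label{th:main}
Fix any $\gamma>0$. There is no algorithm that, given a rational carbon-copy channel, returns a number within $\gamma$ of $C_0$.
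\end{theorem}

The proof is completed in Section~\ref{sec:red}. Since $C_0$ is the largest value of $R_1$ in the capacity region, the region of \eqref{eq:model} cannot be approximated to within any fixed distance. The same holds for the two-receiver Gaussian vector broadcast channel with noncausal state and a common message. Theorem~\ref{th:main} also applies to the compound dirty paper channel with two components, which is the same problem as carbon copying.

\begin{corollary}[Inner and Outer Bounds]\label{cor:bounds}
Consider rational carbon-copy channels.
\begin{enumerate}
\item For every computable lower bound on $C_0$ and every $\gamma>0$, there is a channel for which the bound is below $C_0-\gamma$.
\item Suppose that an algorithm lists pairs consisting of a channel and a valid rational upper bound on its $C_0$. Then there is a channel for which the infimum of all listed bounds is strictly larger than $C_0$.
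\end{enumerate}
\end{corollary}

\begin{remark}
Part 1 applies, for example, to the scheme of \cite{NEC} with jointly Gaussian auxiliary vectors of bounded dimension, used over any computable number of letters. Its optimization is a semialgebraic problem and is therefore computable. Part 2 applies to any effective search over genies, noise correlations or auxiliary receivers whose bounds can be evaluated.
\end{remark}

\begin{remark}
Suppose that the state is also known at receiver 2, as in the second scenario of \cite{DL}. In a carbon-copy channel, this receiver can replace $S_2$ by $S_1$ in its output. The two receivers are then equivalent, and $C_0$ is the water-filling capacity of $H_{12}$ \cite{Costa,Yu}. The uncomputability is thus caused by the mismatch between two interferences that neither receiver knows.
\end{remark}

\section{Bounds for a Class of Gaussian Channels}\label{sec:bounds}

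\subsection{The Class of Channels}

Fix a rational $d\times d$ matrix $D$ with $\|D\|_\op\le1/2$ and $D+D^T\succ0$. For a real symmetric matrix $\Phi$ on $\R^d\otimes\R^\ell$, define
\begin{equation}\label{eq:nu}
\nu(D,\Phi)=\frac18\Big(\|D\|_F^2-\frac1\ell\tr(\Phi D_\ell\Phi D_\ell^T)\Big),
\qquad
\nu(D)=\sup_{\ell\ge1}\ \max_{\|\Phi\|_\op\le1}\nu(D,\Phi).
\end{equation}
Let $\eps$ be the reciprocal of a large integer, and put
\[
F=\frac{3D^T-D}{8},\quad F_1=I+\eps F,\quad F_2=I+\eps F^T,\quad H=(F_1+F_2)^{-1},\quad \sigma=\eps^{12}.
\]
Let $\mathcal G_\eps$ be the finite set of pairs $(T,P)$ in which $T$ is a symmetric $d\times d$ matrix with entries in $\eps\mathbb Z\cap[-2,2]$, and $P\in\eps^3\mathbb Z\cap(0,2d]$. To each pair we associate the channel
\begin{equation}\label{eq:class}
Y=H(X+F_2S)+\sigma N_1,\qquad Z=H(X-F_1S)+\sigma N_2,
\end{equation}
where $S\sim\cN(0,\Sigma)$, $\Sigma=I+\eps T$, and the power is $P$. After division by $\sigma$, this is a rational carbon-copy channel. We denote its capacity by $C_0(T,P)$. It will be compared with
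\[
\beta(T,P)=\tfrac12\big(P+\tr(\Lambda\Sigma)\big)-d-d\log(2\sigma)-\tfrac12\log\det\Sigma,
\qquad \Lambda=2I-F_2^TF_2 .
\]
In this section and Appendix~\ref{app:inner}, the constants in $O(\cdot)$ are computable from $d$ and do not depend on any block length.

Both bounds use the following calculation. Let
\[
L=\tfrac14(D^TD-DD^T),\quad D'=D+\eps(F^TF^T+FF^T),\quad M=2I+\eps^2(F^TF-FF^T+2L).
\]
Since $3F^T+F=D$, expanding the squares gives, for $x,y\in\R^d$,
\begin{equation}\label{eq:quad}
\tfrac12x^TMx+|y|^2=\tfrac12|F_1x-F_2y|^2+\tfrac12(x+y)^T\Lambda(x+y)+\eps x^TD'y+\eps^2x^TLx .
\end{equation}
Let $A$ and $B$ be $d\times n$ arrays such that $A+B$ has i.i.d.\ $\cN(0,\Sigma)$ columns. Define
\[
p=\frac1n\E|F_1A-F_2B|^2,\qquad
\Xi=\frac1n\Big(\eps\,\E[A^TD'_nB]+\eps^2\,\E[A^TL_nA]\Big),
\]
where $A$ and $B$ are read as vectors in the definition of $\Xi$. We bound $\log\det K_A$ by its tangent at $M^{-1}$, and $\log\det K_B$ by its tangent at $I/2$. Because $\tr(M-2I)=0$, we have $\log\det M=d\log2+O(\eps^4)$. Then \eqref{eq:quad} yields
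\begin{equation}\label{eq:tan}
\tfrac12\log\det K_A+\tfrac12\log\det K_B-\tfrac12\log\det\Sigma-d\log\sigma\le\beta(T,p)+\Xi+O(\eps^4).
\end{equation}
If $K_A$ and $K_B$ are both $I/2+O(\eps^2)$, the two sides of \eqref{eq:tan} agree to within $O(\eps^4)$.

\subsection{Outer Bound}

The following inequality is the main ingredient of the converse.

\begin{lemma}\label{lem:key}
Given rational $c,\delta\in(0,1)$, one can compute $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$ and $N\ge1$. Let $D$ and $L$ be $N\times N$ matrices of operator norm at most $1$, with $L=L^T$ and $D+D^T\succeq2cI$. If $A$ and $B$ are square-integrable random vectors with $A+B\sim\cN(0,I_N)$, then
\begin{equation}\label{eq:key}
\eps\,\E[A^TDB]+\eps^2\,\E[A^TLA]-I(A;B)\le\eps^2\big(v(D,L)+\delta N\big),
\end{equation}
where
\[
v(D,L)=\max_{0\preceq\Pi\preceq I}\Big\{\tfrac12\tr\big(\Pi D(I-\Pi)D^T\big)+\tr(\Pi L)\Big\}.
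\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:key}.
\end{proof}

\begin{theorem}[Outer Bound]\label{th:outer}
Given $D$ and a rational $\delta>0$, one can compute $\eps_1>0$ such that, for $\eps\le\eps_1$ and all $(T,P)\in\mathcal G_\eps$,
\[
2C_0(T,P)\le\beta(T,P)+\eps^2\big(\nu(D)+\delta\big).
\]
\end{theorem}

\begin{proof}
The error probability of each receiver depends only on its own channel. As in \cite{KELW}, we may therefore correlate the noises, and we take $N_2=N_1$. For a code of length $n$, put $A=Y^n$ and $B=-Z^n$. Then
\[
A+B=S^n,\qquad F_1A-F_2B=X^n+\sigma H^{-1}N_1^n .
\]
Hence $p\le P+O(\sigma^2)$. Fano's inequality gives
\[
2nR_1\le h(A)+h(B)-h(A,B|W_1)-I(A;B|W_1)+o(n).
\]
Moreover,
\[
h(A,B|W_1)=h(S^n)+h(A|S^n,W_1)\ge h(S^n)+h(\sigma N_1^n).
\]
We bound $h(A)$ and $h(B)$ by Gaussian entropies and apply \eqref{eq:tan}. This gives
\begin{equation}\label{eq:fano}
2R_1\le\beta(T,P)+\Xi-\tfrac1nI(A;B|W_1)+O(\eps^4)+o(1).
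\end{equation}

Given $W_1=w$, the vectors $\Sigma_n^{-1/2}A$ and $\Sigma_n^{-1/2}B$ have a standard Gaussian sum. We apply Lemma~\ref{lem:key} to them, with the matrices $(\Sigma^{1/2}D'\Sigma^{1/2})_n$ and $(\Sigma^{1/2}L\Sigma^{1/2})_n$ and with accuracy $\delta/(2d)$. We may assume $\delta<1$. These matrices are within $O(\eps)$ of $D_n$ and $L_n$ in operator norm. They thus satisfy the hypotheses for small $\eps$, with $c$ determined by $D$. Averaging over $w$, we obtain
\[
\Xi-\tfrac1nI(A;B|W_1)\le\eps^2\Big(\tfrac1nv(D_n,L_n)+\tfrac\delta2+O(\eps)\Big).
\]
Finally, substitute $\Pi=(I+\Phi)/2$. Then
\begin{equation}\label{eq:PiPhi}
\tfrac12\tr\big(\Pi D_n(I-\Pi)D_n^T\big)+\tr(\Pi L_n)=n\,\nu(D,\Phi),
\end{equation}
because the terms linear in $\Phi$ cancel by the definition of $L$. Thus $v(D_n,L_n)\le n\,\nu(D)$, and the theorem follows from \eqref{eq:fano}.
\end{proof}

\subsection{Inner Bound}

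The next lemma turns any rule for reacting to the state into a code. The message is carried by a rotation of the block of channel uses.

\begin{lemma}\label{lem:rot}
For the channel \eqref{eq:class}, let $X^\ell=\varphi(S^\ell)$, where $\varphi$ is measurable and $\E|X^\ell|^2<\ell P$. Then
\[
C_0\ge\min_{V\in\{Y^\ell,Z^\ell\}}\Big\{\tfrac12\log\det(2\pi eK_V)-\tfrac1\ell h(V)\Big\}.
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:rot}.
\end{proof}

\begin{theorem}[Inner Bound]\label{th:inner}
Given $D$ and a rational $\delta>0$, one can compute $\eps_2>0$ with the following property. For $\eps\le\eps_2$, every $\ell$, and every symmetric $\Phi$ on $\R^d\otimes\R^\ell$ with $\Phi^2=I$, there is a pair $(T,P)\in\mathcal G_\eps$ such that
\[
2C_0(T,P)\ge\beta(T,P)+\eps^2\big(\nu(D,\Phi)-\delta\big).
\]
\end{theorem}

\begin{proof}
The transmitter splits the state into two slightly correlated parts, which lie close to the two eigenspaces of $\Phi$. It quantizes one part and steers one part to each receiver. The quantization steps are chosen to balance the two rates, and Lemma~\ref{lem:rot} is then applied. The details are in Appendix~\ref{app:inner}.
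\end{proof}

It is essential that $\eps_2$ does not depend on $\ell$ or $\Phi$. The list of channels can therefore be written down without knowing $\Phi$.

\section{Reduction from the Halting Problem}\label{sec:red}

We use the theorem $\mathrm{MIP}^*=\mathrm{RE}$ in the following form. A measurement is a finite family of positive semidefinite matrices that sum to the identity. For $\ell\times\ell$ matrices, we write $\tau=\tr/\ell$.

\begin{theorem}[Ji et al.\ \cite{MIP}]\label{th:mip}
From a Turing machine, one can compute finite sets $\mathcal X$ and $\mathcal A$ and rational numbers $c_{\alpha\alpha'}\ge0$, indexed by $\alpha,\alpha'\in\mathcal X\times\mathcal A$, with the following property. For measurements $(E_{x,a})_{a\in\mathcal A}$, $x\in\mathcal X$, on a common finite-dimensional complex space, define the loss as $\sum_{\alpha,\alpha'}c_{\alpha\alpha'}\tau(E_\alpha E_{\alpha'})$. If the machine halts, some measurements consisting of real orthogonal projections have loss $0$. If it does not halt, all measurements have loss at least $1/2$.
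\end{theorem}

Here $\mathcal X$ is the disjoint union of the question sets of the two players. The number $c_{\alpha\alpha'}$ is the probability of the question pair if the answer pair loses, and is zero otherwise. The passage from \cite[Section 12]{MIP} to this tracial form is standard and is written out in \cite[Section 4]{Wyd}.

\begin{proposition}\label{pr:gap}
From a Turing machine, one can compute a rational matrix $D$ with $\|D\|_\op\le1/2$ and $D+D^T\succ0$, and rational numbers $\theta$ and $g>0$, such that:
\begin{enumerate}
\item if the machine halts, then $\nu(D,\Phi)\ge\theta+g$ for some symmetric $\Phi$ with $\Phi^2=I$;
\item if it does not halt, then $\nu(D)\le\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first express the game as a Hermitian form in unitary matrices. The skew-symmetric part of $D$ forces a good $\Phi$ to be nearly block diagonal with unitary blocks. The symmetric part of $D$ evaluates the form on these blocks. The details are in Appendix~\ref{app:gap}.
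\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given a machine, compute $D$, $\theta$ and $g$. Choose $\eps$ small enough for Theorems~\ref{th:outer} and~\ref{th:inner} with $\delta=g/4$. Then
\begin{equation}\label{eq:sep}
\max_{(T,P)\in\mathcal G_\eps}\big\{2C_0(T,P)-\beta(T,P)\big\}\
\begin{cases}
\ \ge\eps^2(\theta+3g/4)&\text{if the machine halts},\\
\ \le\eps^2(\theta+g/4)&\text{otherwise}.
\end{cases}
\end{equation}
The set $\mathcal G_\eps$ is finite, and each $\beta(T,P)$ is a computable real number. Approximating each $C_0(T,P)$ to within $\eps^2g/16$ would therefore decide whether the machine halts.

Now take $k$ independent copies of a channel in parallel, with total power $kP$. This is again a rational carbon-copy channel. A code of length $n$ for it is a code of length $kn$ for the original channel, so its capacity is $kC_0$. An algorithm with error $\gamma$ would thus give error $\gamma/k$ for every $k$, and would decide the halting problem.
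\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
Part 1 follows directly from Theorem~\ref{th:main}. For part 2, suppose that the listed bounds have infimum $C_0$ for every channel. By \eqref{eq:sep}, a machine fails to halt if and only if every pair in $\mathcal G_\eps$ eventually receives a bound smaller than $\frac12[\beta(T,P)+\eps^2(\theta+g/2)]$. The non-halting machines would then be enumerable, which is impossible.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that the vector Gaussian cognitive interference channel with state has no computable capacity characterization when only the cognitive transmitter knows the state. One common message and two receivers suffice. The known Gaussian formulas for a single dirty paper channel, and for a two-receiver broadcast channel without state, therefore have no common generalization that can be evaluated.

The number of antennas in our construction grows with the Turing machine. The result does not determine the capacity region of the scalar channel of \cite{DL}, and it does not exclude an algorithm for each fixed number of antennas. It also leaves open whether a single rational channel can have a noncomputable capacity, and it is compatible with approximations whose gap grows with the number of antennas.

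\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

We replace $A$ by a normalized sum of conditionally independent copies. Such a sum is nearly Gaussian even when $A$ is a codebook, and it carries little information about $B$. This reduces the inequality to a Gaussian calculation.

For a random vector, write $\|x\|=(\E|x|^2)^{1/2}$. We use two sets of standard facts.

\smallskip\noindent
(F1) If $\E_\mu e^{h^Tx}\le e^{|h|^2/2}$ for all $h$, then $|\E_{\mu'}x|^2\le2\KL(\mu'\|\mu)$ for every law $\mu'$. This follows from the variational formula for relative entropy.

\smallskip\noindent
(F2) Let $x$ be square-integrable in $\R^N$, and let $G$ be an independent standard Gaussian vector. Let $\rho$ be minus the gradient of the log-density of $x+\sqrt sG$, evaluated at this vector. We call $\rho$ the score, and we put $J=\E\rho\rho^T$. Then
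\[
J\preceq I/s,\quad \E[\rho G^T]=\sqrt sJ,\quad \E[\rho^T(x+\sqrt sG)]=N,\quad h(x+\sqrt sG)\ge\tfrac12\log\det(2\pi eJ^{-1}).
\]
The score of a normalized sum of i.i.d.\ copies is the conditional expectation of the normalized sum of their scores. Hence forming such a sum does not increase the matrix $J$. We also use de Bruijn's identity. See \cite{Stam,DCT}.

\subsection{A Gaussian Approximation}

The next lemma uses the projection method of Johnson and Barron \cite{JB}. Their Poincar\'e assumption is replaced by the assumption that a weak observation reveals little of the vector.

\begin{lemma}\label{lem:clt}
Given a random variable $\Theta$, let $x_1,x_2,\dots$ be i.i.d.\ and centered, with covariance $V=V(\Theta)$, where $\E\tr V\le N$. Put $z_k=k^{-1/2}\sum_{i\le k}x_i$. Let $J_k$ be the Fisher information matrix of $z_k+\sqrt sG$ given $\Theta$, where $0<s\le1$. Let $q\ge4$ and $m\ge1$ be integers, and suppose that
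\[
\big\|\E[z_k\mid\Theta,\,q^{-1/2}z_k+\sqrt sG]\big\|^2\le\omega^2N\qquad\text{for all }k\le q^m .
\]
Then, for every multiple $k$ of $q^m$,
\[
\E\tr\big(J_k(V+sI)\big)\le N\Big(1+\frac{2\omega}{s}+3\sqrt{\frac{q}{sm}}\Big).
\]
\end{lemma}

\begin{proof}
The numbers $\E\tr J_{q^i}$ are nonincreasing and lie in $[0,N/s]$. Hence, for some $i<m$,
\[
\Delta:=\E\tr(J_{q^i}-J_{q^{i+1}})\le\frac N{sm}.
\]
Put $J=J_{q^i}$. Since $J_k\preceq J$, it suffices to prove the bound for $J$.

Given $\Theta$, take $q$ independent copies $z^{(l)}+\sqrt sG_l$ of $z_{q^i}+\sqrt sG$, with scores $\rho_l$. Let $\rho^*$ be the score of their normalized sum. Put $\bar\rho=q^{-1/2}\sum_l\rho_l$ and $\bar G=q^{-1/2}\sum_lG_l$. By (F2), $\|\bar\rho-\rho^*\|^2=\Delta$. Write
\[
\rho_l=f(z^{(l)})+\sqrt sJG_l+e_l,\qquad f(z^{(l)})=\E[\rho_l\mid\Theta,z^{(l)}],
\]
and put $\bar e=q^{-1/2}\sum_le_l$, so that $\|\bar e\|=\|e_1\|$. The vector $e_l$ is centered given $(\Theta,z^{(l)})$, and is uncorrelated with $G_l$ given $\Theta$.

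Let $\mathcal F$ be generated by $\Theta$, $\bar G$ and all the $z^{(l)}$. Conditioning on $\bar G$ multiplies the Hermite component of degree $t$ in $G_l$ by $q^{-t/2}$. As $e_l$ has no component of degree $0$, we get $\|\E[e_l|\mathcal F]\|^2\le\|e_1\|^2/q$. For $l\ne l'$, the inner product of $\E[e_l|\mathcal F]$ and $\E[e_{l'}|\mathcal F]$ is $\|\E[e_l|\Theta,\bar G]\|^2$. This is at most $\|e_1\|^2/q^2$, because $\E[e_l|\Theta,G_l]$ has no component of degree $0$ or $1$. Therefore
\[
\|\E[\bar e|\mathcal F]\|^2\le\frac2q\|\bar e\|^2\le\frac12\|\bar e\|^2 .
\]
On the other hand, $\rho^*$ is $\mathcal F$-measurable, so
\[
\|\bar e-\E[\bar e|\mathcal F]\|^2=\|\bar\rho-\E[\bar\rho|\mathcal F]\|^2\le\Delta .
\]
It follows that $\|\bar e\|^2\le2\Delta$. Hence
\[
\rho^*=q^{-1/2}\sum_lf(z^{(l)})+\sqrt sJ\bar G+e^*,\qquad\|e^*\|\le3\sqrt\Delta .
\]

Now put $z=z^{(1)}$, $w=q^{-1/2}z+\sqrt s\bar G$, $\hat z=\E[z|\Theta,w]$ and $y=f(z)-Jz$. The vector
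\[
y+\sqrt q\,e^*=\sqrt q(\rho^*-Jw)-\sum_{l\ge2}f(z^{(l)})
\]
is a function of $(\Theta,w,z^{(2)},\dots,z^{(q)})$. It is therefore orthogonal to $z-\hat z$. By (F2), $\E[y^Tz]=N-\E\tr(J(V+sI))$ and $\|y\|\le2\sqrt N/s$. Thus
\[
\E\tr(J(V+sI))-N=-\E[y^T\hat z]+\sqrt q\,\E[e^{*T}(z-\hat z)]\le\frac{2\omega N}s+3\sqrt{q\Delta N}.\qedhere
\]
\end{proof}

\subsection{Proof of the Inequality}

We use parameters $s,\kappa\in(0,1)$ and integers $q,m,r$, which are chosen at the end. In this subsection, $O(\cdot)$ hides absolute constants. The symbol $o(1)$ denotes an explicit quantity that tends to zero with $\eps$ when $c$ and these parameters are fixed. It does not depend on $N$, on the matrices, or on the law of $(A,B)$.

\medskip\noindent\emph{Step 1: preliminary bounds.}
Put $S=A+B$ and $\iota=I(A;B)$. Since $v\ge0$, we may assume that the left side of \eqref{eq:key} is nonnegative. Define
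\[
a=\E[S|A],\qquad b=S-a,\qquad u=\E[B|A].
\]
Then $A=a-u$, $B=b+u$, $\E[b|A]=0$ and $\|a\|^2+\|b\|^2=N$. The hypothesis of (F1) holds for $S$, and hence for $a$ by Jensen's inequality. In particular, $\|\E[a|B]\|^2\le2\iota$. We also have
\begin{equation}\label{eq:atoA}
\E[A^TDB]=\E[a^TDB]-\E[u^TDu]\le\E[a^TDB]-c\|u\|^2 .
\end{equation}
Both $\|A\|$ and $\|B\|$ are at most $\sqrt N+\|u\|$. Therefore
\[
\iota+\eps c\|u\|^2\le\eps\sqrt{2\iota}\,(\sqrt N+\|u\|)+\eps^2(\sqrt N+\|u\|)^2\le\frac\iota2+4\eps^2(N+\|u\|^2).
\]
For $\eps\le c/8$, this gives
\begin{equation}\label{eq:apriori}
\iota\le8\eps^2N,\qquad\|u\|^2\le8\eps N/c,\qquad\|B\|\le2\sqrt N .
\end{equation}

\medskip\noindent\emph{Step 2: side information.}
We use a pinning argument in the manner of \cite{Mon,RT}. Given $A$, let $B,B_1,B_2,\dots$ be i.i.d., and put $\Omega_j=(B_1,\dots,B_j)$. Then $I(A;\Omega_j)\le j\iota$. By (F1), the squared norms of the first $r$ increments of the martingale $\E[a|\Omega_j]$ sum to at most $2r\iota$. The numbers
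\[
\phi_j=\E\log\det\big(\E[aa^T|\Omega_j]+sI\big)
\]
are nonincreasing by concavity, and lie in $[N\log s,\,N\log(1+s)]$. Hence, for some $j<r$,
\begin{equation}\label{eq:pin}
\big\|\E[a|\Omega_{j+1}]-\E[a|\Omega_j]\big\|^2\le6\iota,\qquad\phi_j-\phi_{j+1}\le\frac{3N}r\log(1+1/s).
\end{equation}
Put $\Omega=\Omega_j$ and $\Theta=(\Omega,B)$. Then $(A,\Theta)$ has the same law as $(A,\Omega_{j+1})$. Also $I(A;\Theta)\le r\iota$ and $I(A;B|\Omega)\le\iota$.

Let $K=\E[aa^T|\Omega]$, and let $\Pi=\min(K,I)$, with the minimum taken on eigenvalues. Since $\E[b|A,\Omega]=0$, the matrix $\tilde K=\E[SS^T|\Omega]$ equals $K+\E[bb^T|\Omega]$. The Gaussian entropy bound gives
\[
\tfrac12\E\tr(\tilde K-I-\log\tilde K)\le I(S;\Omega)\le r\iota .
\]
We apply $x-1-\log x\ge(x-1)^2/(2x+2)$ to the eigenvalues and use the Cauchy--Schwarz inequality. This yields $\E\tr|\tilde K-I|\le\sqrt{8r\iota N}=o(1)N$. Consequently,
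\begin{equation}\label{eq:KPi}
\E\tr(K-\Pi)=o(1)N,\qquad\E[bb^T|\Omega]\preceq I-\Pi+|\tilde K-I| .
\end{equation}
Define $\mathcal V=\E[(DB)^T(\Pi+sI)DB]$, which is at most $8N$. By \eqref{eq:apriori} and \eqref{eq:KPi},
\[
\mathcal V\le\E\tr\big(\Pi D(I-\Pi)D^T\big)+(4s+o(1))N,\qquad\E[A^TLA]\le\E\tr(\Pi L)+o(1)N .
\]
Hence
\begin{equation}\label{eq:V}
\tfrac12\mathcal V+\E[A^TLA]\le v(D,L)+(2s+o(1))N .
\end{equation}

\medskip\noindent\emph{Step 3: a nearly Gaussian sum.}
Given $\Theta$, let $A,A_1,A_2,\dots$ be i.i.d. Let $a_i$ be the same function of $A_i$ as $a$ is of $A$. Put $\mu=\E[a|\Theta]$ and $x_i=a_i-\mu$. Let $V$, $z_k$ and $J_k$ be as in Lemma~\ref{lem:clt}.

Under the product of the unconditional laws of the $A_i$, the vector $k^{-1/2}\sum_{i\le k}a_i$ satisfies the hypothesis of (F1). Put $w=q^{-1/2}z_k+\sqrt sG$. For $k\le q^m$, we obtain
\[
\|\E[z_k|\Theta,w]\|^2\le\Big\|\E\Big[k^{-1/2}\sum_{i\le k}a_i\,\Big|\,\Theta,w\Big]\Big\|^2\le2kI(A;\Theta)+2I(z_k;w|\Theta)\le\Big(\frac1{qs}+o(1)\Big)N .
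\]
Thus Lemma~\ref{lem:clt} applies with $\omega^2=1/(qs)+o(1)$.

From now on, let $k$ be a multiple of $q^m$ with $\kappa/(2\eps^2)\le k\le\kappa/\eps^2$. Let $\mathcal D$ be the relative entropy of the law of $z_k+\sqrt sG$ given $\Theta$ with respect to $\cN(0,\Pi+sI)$. The entropy bound in (F2) and the inequality $\log x\le x-1$ give
\begin{align*}
2\mathcal D\le{}&\big[\tr(J_k(V+sI))-N\big]+\big[\log\det(\Pi+sI)-\log\det(V+sI)\big]\\
&+\big[\tr\big((\Pi+sI)^{-1}(V+sI)\big)-N\big].
\end{align*}
The expectation of the first bracket is bounded by Lemma~\ref{lem:clt}. We have $\Pi\preceq K$ and $V+\mu\mu^T=\E[aa^T|\Theta]$. So the expectation of the second bracket is at most $\phi_j-\phi_{j+1}+\|\mu\|^2/s$, where $\|\mu\|^2\le2r\iota$. Since $\E[V|\Omega]\preceq K$, the expectation of the third bracket is at most $\E\tr(K-\Pi)$. Therefore
\begin{equation}\label{eq:zeta}
2\E\mathcal D\le(\zeta+o(1))N,\qquad\zeta=\frac2{s\sqrt{qs}}+3\sqrt{\frac q{sm}}+\frac3r\log(1+1/s).
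\end{equation}

\medskip\noindent\emph{Step 4: the correlation bound.}
For $t\ge s$, put $X_t=\sqrt k\,\mu+z_k+\sqrt tG$. Let $\rho_t$ be the score of $X_t$ given $\Theta$, and write
\begin{equation}\label{eq:score}
\rho_t=(\Pi+tI)^{-1}(X_t-\sqrt k\,\mu)+e_t .
\end{equation}
For any random vector $y$, write $y^\perp=y-\E[y|\Omega,X_t]$. The score of $X_t$ given only $\Omega$ is $\E[\rho_t|\Omega,X_t]$. De Bruijn's identity, applied to $\mathcal D$ and to $I(B;X_t|\Omega)$, gives
\[
\int_s^\infty\|e_t\|^2dt\le2\E\mathcal D,\qquad\int_s^\infty\|\rho_t^\perp\|^2dt\le2I(B;X_s|\Omega)\le2k\iota .
\]
The last inequality holds because $X_s$ is a noisy function of $A_1,\dots,A_k$, which are i.i.d.\ given $(\Omega,B)$. By \eqref{eq:score}, we have $\sqrt k(\Pi+tI)^{-1}\mu^\perp=e_t^\perp-\rho_t^\perp$. Hence
\begin{equation}\label{eq:muperp}
\Big(\int_s^\infty\|(\Pi+tI)^{-1}\mu^\perp\|^2dt\Big)^{1/2}\le\sqrt{2\iota}+\sqrt{2\E\mathcal D/k}.
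\end{equation}

We pair the vector in \eqref{eq:muperp} with $(\Pi+tI)^{-1}(\Pi+sI)DB$. The squared norm of the latter integrates to $\mathcal V$. Put
\[
Q_t=(\Pi+tI)^{-2}(\Pi+sI),\qquad\mu^\circ=\mu-\E[a|\Omega].
\]
Then $\int_s^\infty Q_t\,dt=I$, and $Q_t$ is a function of $\Omega$. The pairing therefore equals
\begin{equation}\label{eq:pair}
\int_s^\infty\E[\mu^{\circ T}Q_tDB^\perp]\,dt=\E[\mu^{\circ T}DB]-\int_s^\infty\E\big[\mu^{\circ T}Q_tD\,\E[B|\Omega,X_t]\big]dt .
\end{equation}

We now bound the last integral. Since $0\preceq\Pi\preceq I$, we have $\|Q_t\|_\op\le\min(1/t,2/t^2)$, whose integral is $2+\log(1/s)$. By \eqref{eq:apriori} and \eqref{eq:pin}, $\|\mu^\circ\|\le7\eps\sqrt N$. Next, $I(A,B;\Omega,X_t)\le(r+k)\iota$. We write $B=S-a+u$ and apply (F1) to $S$ and to $a$. This gives
\[
\|\E[B|\Omega,X_t]\|\le2\sqrt{2(r+k)\iota}+\|u\|\le(8\sqrt\kappa+o(1))\sqrt N .
\]
So the last integral in \eqref{eq:pair} is at most $\eps N\big(O(\sqrt\kappa\log(e/s))+o(1)\big)$ in absolute value. Furthermore, since $\E[b|\Omega]=0$,
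\[
\E[a^TDB]-\E[\mu^{\circ T}DB]=\E\big[\E[a|\Omega]^TDu\big]\le\sqrt{2r\iota}\,\|u\|=o(1)\eps N .
\]
We combine these estimates with \eqref{eq:zeta}, \eqref{eq:muperp} and the Cauchy--Schwarz inequality to obtain
\[
\E[a^TDB]\le\sqrt{2\iota\mathcal V}+\eps N\Big(O\big(\sqrt{\zeta/\kappa}\big)+O\big(\sqrt\kappa\log(e/s)\big)+o(1)\Big).
\]

Finally, $\eps\sqrt{2\iota\mathcal V}-\iota\le\eps^2\mathcal V/2$. By \eqref{eq:atoA} and \eqref{eq:V}, the left side of \eqref{eq:key} is at most
\[
\eps^2v(D,L)+\eps^2N\Big(2s+O\big(\sqrt\kappa\log(e/s)\big)+O\big(\sqrt{\zeta/\kappa}\big)+o(1)\Big).
\]
Choose first $s$, then $\kappa$, then $q$, then $m$ and $r$, and finally $\eps_0$, so that the expression in the large parentheses is at most $\delta$. All the bounds are explicit, so these choices can be computed from $c$ and $\delta$.\qed

\section{Proof of Lemma~\ref{lem:rot}}\label{app:rot}

Let $n$ be a large multiple of $\ell$. Let $\tilde\varphi$ apply $\varphi$ to each group of $\ell$ columns of a $d\times n$ array. For an $n\times n$ orthogonal matrix $O$, the transmitter sends $\tilde\varphi(S^nO^T)\,O$. This defines a memoryless two-receiver channel with input $O$, one use of which occupies $n$ uses of \eqref{eq:class}. We take $O$ to be Haar distributed.

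Fix a receiver, and let $V$ be its output over $\ell$ uses under $\varphi$. The state and noise are invariant under right multiplication by $O$. Hence the output of the new channel is
\[
V'=UO+\sigma N^n,
\]
where $U$ is independent of $O$ and consists of $n/\ell$ i.i.d.\ copies of the noiseless part of $V$. In particular, $h(V'|O)=(n/\ell)h(V)$ and $K_{V'}=K_V$.

Let $U_G$ have i.i.d.\ $\cN(0,K_V-\sigma^2I)$ columns. Let $\Upsilon$ be an independent, uniformly distributed $d\times n$ matrix with orthonormal rows. The arrays $UO$ and $U_G$ have the same laws as $(UU^T)^{1/2}\Upsilon$ and $(U_GU_G^T)^{1/2}\Upsilon$, respectively. Under this coupling, their mean squared distance is
\[
\E\big\|(UU^T)^{1/2}-(U_GU_G^T)^{1/2}\big\|_F^2\le\E\tr\big|UU^T-U_GU_G^T\big|=o(n).
\]
Here we used the Powers--St{\o}rmer inequality \cite{PoSt} and the law of large numbers in $L^1$. By convexity of relative entropy, $\KL(V'\,\|\,U_G+\sigma N^n)$ is at most this distance divided by $2\sigma^2$. Since $K_{V'}=K_V$, this relative entropy equals $\frac n2\log\det(2\pi eK_V)-h(V')$. Thus
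\[
\tfrac1nI(O;V')\to\tfrac12\log\det(2\pi eK_V)-\tfrac1\ell h(V)\qquad(n\to\infty).
\]

For fixed $n$, random coding with i.i.d.\ Haar symbols achieves the smaller of the two mutual informations. For every codeword, the energies of the successive blocks are i.i.d.\ with mean less than $nP$. The power constraint is therefore violated with vanishing probability, and in that event the transmitter sends zero. Letting $n\to\infty$ proves the lemma.\qed

\section{Proof of Theorem~\ref{th:inner}}\label{app:inner}

Let $\bar\tau$ denote the partial trace over $\R^\ell$, divided by $\ell$. It does not increase the operator norm. Replacing $\Phi$ by $\Phi\oplus(-\Phi)$ and $\ell$ by $2\ell$ leaves $\nu:=\nu(D,\Phi)$ unchanged. We may thus assume that $\bar\tau(\Phi)=0$. Put
\[
\Pi=\frac{I+\Phi}2,\qquad\Pi'=I-\Pi,\qquad\Gamma=\eps\,\Pi D_\ell\Pi' .
\]
Both projections have rank $d\ell/2$ and satisfy $\bar\tau(\Pi)=\bar\tau(\Pi')=I/2$. Since $\tr L=0$, equation \eqref{eq:PiPhi} gives $\|\Gamma\|_F^2=2\eps^2\ell\nu$. Choose $T$ on the grid such that $\eps T=\bar\tau(\Gamma+\Gamma^T)+O(\eps^2)$.

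\medskip\noindent\emph{Splitting the state.}
Define
\[
\Psi=\Sigma_\ell^{1/2}(I+\Gamma+\Gamma^T)^{-1/2},\qquad\xi=\Pi\Psi^{-1}S^\ell,\qquad\eta=\Pi'\Psi^{-1}S^\ell .
\]
The vectors $\xi$ and $\eta$ are standard Gaussian in the ranges of $\Pi$ and $\Pi'$, and $\E\xi\eta^T=\Gamma$. Put $A=\Psi\xi$ and $B=\Psi\eta$, so that $A+B=S^\ell$. In operator norm,
\[
\Psi=I+\tfrac12(\eps T_\ell-\Gamma-\Gamma^T)+O(\eps^2).
\]
Also $\Pi(\Gamma+\Gamma^T)+(\Gamma+\Gamma^T)\Pi=\Gamma+\Gamma^T$, and the same holds for $\Pi'$. Hence
\[
K_A=\bar\tau(\Psi\Pi\Psi^T)=\tfrac12I+\tfrac12\big(\eps T-\bar\tau(\Gamma+\Gamma^T)\big)+O(\eps^2)=\tfrac12I+O(\eps^2),
\]
and likewise $K_B=I/2+O(\eps^2)$. The cross-covariance of $A$ and $B$ is $\Psi\Gamma\Psi^T=\Gamma+O(\eps^2)$. Using $\tr L=0$ and $\det(I+\Gamma+\Gamma^T)=\det(I-\Gamma\Gamma^T)$, we find
\begin{equation}\label{eq:XiPsi}
\Xi=2\eps^2\nu+O(\eps^3),\qquad\tfrac1\ell\log\det\Psi=\tfrac12\log\det\Sigma+\eps^2\nu+O(\eps^4).
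\end{equation}
The power $p$ of this splitting is $d+O(\eps)$. Choose $P$ on the grid with $p+\eps^3\le P\le p+2\eps^3$.

\medskip\noindent\emph{Quantization.}
For any splitting $S^\ell=A'+B'$, the input $X^\ell=F_1A'-F_2B'$ produces
\[
Y^\ell=A'+\sigma N_1^\ell,\qquad Z^\ell=-B'+\sigma N_2^\ell .
\]
Fix orthonormal bases of the ranges of $\Pi$ and $\Pi'$. Let $[\cdot]_\Delta$ round each coordinate to the nearest multiple of $\Delta$. Put $\Delta=\eps^6$, and let $\Delta'\in[\Delta/2,2\Delta]$ be chosen below. We define $\varphi$ on two consecutive blocks of length $\ell$. In the first block we take $A'=\Psi[\xi]_\Delta$, and in the second we take $B'=\Psi[\eta]_{\Delta'}$. The average power is $p+O(\eps^6)<P$. The output second-moment matrices are $K_A+O(\eps^6)$ and $K_B+O(\eps^6)$.

Consider the first block, and put $\lambda=\log(2\pi e)$. By adding an independent uniform dither and using the Gaussian entropy bound, we see that each coordinate of $[\xi]_\Delta$ has discrete entropy at most $\lambda/2-\log\Delta+\Delta$. Hence
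\[
\tfrac1\ell h(Y^\ell)\le\tfrac d2\big(\tfrac\lambda2-\log\Delta\big)+d\big(\tfrac\lambda2+\log\sigma\big)+O(\eps^3).
\]
For the other receiver, we have
\[
-\Psi^{-1}Z^\ell=(\xi-[\xi]_\Delta)+\eta-\sigma\Psi^{-1}N_2^\ell .
\]
Each coordinate in the range of $\Pi'$ has variance at most $1+4\sigma^2$. Each coordinate in the range of $\Pi$ is a variable in $\mathcal I=[-\Delta/2,\Delta/2]$ plus a noise of standard deviation at most $2\sigma$. We compare its law with the density proportional to $\exp(-\operatorname{dist}(y,\mathcal I)/\sqrt{\sigma\Delta})$. This bounds its entropy by $\log\Delta+4\sqrt{\sigma/\Delta}$. Thus
\[
\tfrac1\ell h(Z^\ell)\le\tfrac1\ell\log\det\Psi+\tfrac d2\log\Delta+\tfrac{d\lambda}4+O(\eps^3).
\]
The same bounds hold in the second block, with the receivers exchanged and $\Delta'$ in place of $\Delta$. Over both blocks, the entropies per channel use are therefore at most $h_0+t+O(\eps^3)$ and $h_0-t+O(\eps^3)$, where
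\[
2h_0=d\lambda+d\log\sigma+\tfrac1\ell\log\det\Psi,\qquad t=\tfrac d4\log(\Delta'/\Delta).
\]

\medskip\noindent\emph{The rate.}
Choose $\Delta'$ so that $t=\frac14(\log\det K_A-\log\det K_B)$. This is possible because the right side is $O(\eps^2)$. The two lower bounds obtained from Lemma~\ref{lem:rot} are then equal up to $O(\eps^3)$, and so
\[
2C_0(T,P)\ge\tfrac12\log\det K_A+\tfrac12\log\det K_B-d\log\sigma-\tfrac1\ell\log\det\Psi-O(\eps^3).
\]
By the equality case of \eqref{eq:tan} and by \eqref{eq:XiPsi}, the right side is at least
\[
\beta(T,p)+2\eps^2\nu-\eps^2\nu-O(\eps^3)=\beta(T,P)+\eps^2\nu-O(\eps^3).
\]
The constant in the remainder depends only on $d$, which proves the theorem.\qed

\section{Proof of Proposition~\ref{pr:gap}}\label{app:gap}

For an $\ell\times\ell$ complex matrix, write $\|x\|_2^2=\tau(x^*x)$. We write $\mathrm i=\sqrt{-1}$, and we call a complex number rational if its real and imaginary parts are rational.

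\subsection{A Hermitian Form in Unitary Matrices}

The link between traces of unitary matrices and the embedding problem behind \cite{MIP} goes back to Kirchberg; see \cite{DJ}. We need a quantitative version in which the good solutions are symmetric matrices.

Take the data of Theorem~\ref{th:mip}, and put $c_0=\sum c_{\alpha\alpha'}$. Introduce unitary variables $u_0$, and $u_\alpha,u'_\alpha$ for $\alpha\in\mathcal X\times\mathcal A$. Put $p_\alpha=(u_0+u_\alpha)/2$. For a large integer $\kappa$, define
\[
q(u)=\sum_{\alpha,\alpha'}c_{\alpha\alpha'}\operatorname{Re}\tau(p_\alpha^*p_{\alpha'})
+\kappa\sum_\alpha\big\|u_0+\mathrm iu_\alpha-(1+\mathrm i)u'_\alpha\big\|_2^2
+\kappa\sum_x\Big\|\sum_ap_{x,a}-u_0\Big\|_2^2 .
\]

If the machine halts, take real projections $E_\alpha$ with loss zero. Set $u_0=I$, $u_\alpha=2E_\alpha-I$ and $u'_\alpha=(I+\mathrm iu_\alpha)/(1+\mathrm i)$. These are symmetric unitary matrices, and $q(u)=0$.

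If the machine does not halt, we claim that $q(u)>1/4$ for all unitary matrices. Suppose that $q(u)\le1/4$. After multiplying all the matrices on the left by $u_0^*$, we may assume that $u_0=I$. The first sum is at least $-c_0$. Hence each norm in the other two sums is at most $\rho=\sqrt{(c_0+1)/\kappa}$. Since
\[
(I+\mathrm iu_\alpha)^*(I+\mathrm iu_\alpha)-2I=\mathrm i(u_\alpha-u_\alpha^*),
\]
we get $\|u_\alpha-u_\alpha^*\|_2\le4\rho$. Let $e_\alpha$ be the Hermitian part of $p_\alpha$, and put $e_x=\sum_ae_{x,a}$. Then
\[
0\preceq e_\alpha\preceq I,\qquad\|e_\alpha-p_\alpha\|_2\le\rho,\qquad\|e_x-I\|_2\le\rho .
\]
Put $t_x=\max(e_x,I)^{-1/2}$, so that $\|t_x-I\|_2\le\rho/2$. The matrices $t_xe_{x,a}t_x$ sum to $\min(e_x,I)$. We add $I-\min(e_x,I)$ to one of them. This gives measurements with $\|E_\alpha-p_\alpha\|_2\le3\rho$, whose loss is at most $1/4+6c_0\rho$. Choosing $\kappa$ so that $6c_0\rho<1/4$ contradicts Theorem~\ref{th:mip} and proves the claim.

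Rename the variables $u_1,\dots,u_m$. Then $q(u)=\sum_{r,s}Q_{rs}\tau(u_r^*u_s)$ for a rational Hermitian matrix $Q$. Choose a rational Hermitian matrix $E$ with
\[
\sum_{r\ne s}|E_{rs}^2-Q_{rs}|\le\frac1{32},
\]
and with diagonal entries large enough that $E\succ0$. Put $f(u)=\sum_{r,s}E_{rs}^2\,\tau(u_r^*u_s)$ and $f_0=\sum_r(E_{rr}^2-Q_{rr})$. For unitary matrices,
\begin{equation}\label{eq:fq}
|f(u)-f_0-q(u)|\le1/32 .
\end{equation}

\subsection{The Matrix $D$}

Let $V=\operatorname{diag}(1,2,\dots,m)$. Choose a rational $\eta>0$ with $4m\eta^2\|E\|_\op^4\le1/32$. Identify $\mathbb C^m$ with $\R^d$, where $d=2m$, and let $D$ be the real form of the complex matrix
\[
C=\mathrm iV+\eta E .
\]
Its transpose is the real form of $C^*$, so $D+D^T\succ0$. We omit the factor $\otimes I_\ell$ below.

Every real symmetric $\Phi$ on $\mathbb C^m\otimes\R^\ell$ can be written as $\Phi z=\Phi_1z+U\bar z$, with $\Phi_1$ Hermitian and $U$ complex symmetric. Since $U\bar z=(\Phi z+\mathrm i\Phi(\mathrm iz))/2$, we have $\|U\|_\op\le\|\Phi\|_\op$. The real trace of a real-linear map is twice the real part of the trace of its complex-linear part. The complex-linear part of $\Phi D\Phi D^T$ is $\Phi_1C\Phi_1C^*+U\bar CU^*C^*$. Therefore the quantity $\psi(\Phi)=-\frac1{2\ell}\tr(\Phi D\Phi D^T)$ satisfies
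\begin{equation}\label{eq:psi}
\ell\,\psi(\Phi)=\tr(UVU^*V)-\eta^2\tr(U\bar EU^*E)-\tr(\Phi_1V\Phi_1V)-\eta^2\tr(\Phi_1E\Phi_1E).
\end{equation}
The last two traces are nonnegative. Put $w_0=\sum_{r=1}^mr^2$. If $U=u_1\oplus\dots\oplus u_m$ with unitary blocks, then
\[
\tfrac1\ell\tr(UVU^*V)=w_0,\qquad\tfrac1\ell\tr(U\bar EU^*E)=f(u).
\]

Suppose that the machine halts. Take $\Phi_1=0$, and let $U$ be the direct sum of the symmetric unitary matrices found above. Then $\Phi$ is symmetric, and $\Phi^2=U\bar U=I$. By \eqref{eq:fq} and \eqref{eq:psi},
\begin{equation}\label{eq:yes}
\psi(\Phi)\ge w_0-\eta^2(f_0+1/32).
\end{equation}

Suppose that the machine does not halt, and let $\|\Phi\|_\op\le1$. Write $U_{rs}$ for the $\ell\times\ell$ blocks of $U$. Put
\[
x_{rs}=\|U_{rs}\|_2^2=x_{sr},\qquad y_r=\sum_sx_{rs}\le1,\qquad
\Delta=\sum_r(1-x_{rr})=\sum_r(1-y_r)+\sum_{r\ne s}x_{rs}.
\]
Then
\[
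\tfrac1\ell\tr(UVU^*V)=\sum_rr^2y_r-\tfrac12\sum_{r,s}(r-s)^2x_{rs}\le w_0-\frac\Delta2 .
\]
Let $u_r$ be a unitary polar factor of $U_{rr}$, and put $U^\circ=u_1\oplus\dots\oplus u_m$. Since $\|U_{rr}-u_r\|_2^2\le1-x_{rr}$, we have $\|U-U^\circ\|_F^2\le2\ell\Delta$. It follows that
\[
\big|\tfrac1\ell\tr(U\bar EU^*E)-f(u)\big|\le\|E\|_\op^2\sqrt{8m\Delta}.
\]
By \eqref{eq:fq}, $f(u)\ge f_0+7/32$. We substitute these bounds into \eqref{eq:psi} and maximize over $\Delta\ge0$ to obtain
\begin{equation}\label{eq:no}
\psi(\Phi)\le w_0-\eta^2(f_0+7/32)+4m\eta^4\|E\|_\op^4\le w_0-\eta^2(f_0+6/32).
\end{equation}

By \eqref{eq:nu}, $\nu(D,\Phi)=\|D\|_F^2/8+\psi(\Phi)/4$. Hence \eqref{eq:yes} and \eqref{eq:no} give a computable rational threshold and a positive gap. Finally, we multiply $D$ by a positive rational number so that $\|D\|_\op\le1/2$. This multiplies the threshold and the gap by the square of that number, and completes the proof.\qed

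\end{document}
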